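\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,booktabs}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\s}[1]{\slashed{#1}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\sc Three-loop running of dimension-six\\[0.2cm]
Higgs-neutrino operators in the gaugeless limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the three-loop anomalous dimension matrix of the five dimension-six Higgs operators that contain a right-handed neutrino. It includes the full dependence on the top Yukawa, strong and Higgs quartic couplings. Electroweak gauge couplings and light Yukawas are neglected beyond one loop. In this limit the matrix is diagonal to all orders, and its new ingredients follow from two-loop propagator integrals that we evaluate analytically. We also find the three-loop mixing of the scalar top operator into the operator that generates a Dirac neutrino mass. At the top mass, the two- and three-loop terms increase the diagonal entries by 2.6--4.5\% and 0.2--0.4\%, respectively.
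\end{abstract}

\section{Introduction}

If neutrinos are Dirac particles, heavy new physics is described by the Standard Model (SM) effective field theory (EFT) extended with right-handed neutrinos $N$, the NSMEFT~\cite{delAguila,Liao}. Some of the strongest constraints on this theory come from its renormalisation group equations (RGEs), because several operators feed into the neutrino mass~\cite{Bell}. Chala and Titov~\cite{CT} computed the one-loop $5\times5$ anomalous dimension matrix of its Higgs operators. The one-loop RGEs of the whole dimension-six theory were then completed in Refs.~\cite{Datta1,Datta2,AM}.

Less is known at higher orders. The NSMEFT has been renormalised at two loops at dimension five~\cite{Zhang}. The two-loop dimension-six RGEs are available for the SMEFT~\cite{Born}, which does not contain $N$. We are not aware of any result beyond one loop for the matrix of Ref.~\cite{CT}, nor of three-loop results for its SMEFT counterpart.

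In this paper we compute that matrix to three loops in the \emph{gaugeless limit}, which retains the three largest couplings of the SM. This is the approximation in which the SM itself was first renormalised at this order in Ref.~\cite{CZ}. The main new calculation is the three-loop renormalisation of two Higgs currents that the top Yukawa coupling breaks.

Several of our tools are borrowed. The running of a singlet current coupled to SM currents is familiar at one loop from dark matter EFTs~\cite{DP}. We use the method of projectors~\cite{GLT} and integration by parts~\cite{ChT}, and we extract anomalous dimensions from an operator product expansion (OPE), in a similar spirit to Ref.~\cite{HJL}. For the mass operator we adapt the dummy-field method~\cite{MV,Schienbein} and take input from Refs.~\cite{CZ,St}.

In section~\ref{sec:eft} we define the theory and establish the structure of the RGEs. In section~\ref{sec:div} we compute the divergences. The anomalous dimensions, our main result, are collected in section~\ref{sec:ad}, and we discuss their size in section~\ref{sec:pheno}. We conclude in section~\ref{sec:concl}. Appendix~\ref{app:checks} contains cross-checks and Appendix~\ref{app:int} the integrals.

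\section{The effective theory in the gaugeless limit}
\label{sec:eft}

We follow the conventions of Ref.~\cite{CT}, and likewise neglect the neutrino Yukawa coupling $Y_N$. The quartic potential is $\lambda(H^\dagger H)^2$, so that $\lambda=\lambda_H/2$. The operators of interest, which enter the Lagrangian as $\alpha_i\OO_i/\Lambda^2+\text{h.c.}$, are
\begin{gather}
\OO_{NB}=\overline L\sigma^{\mu\nu}N\tilde HB_{\mu\nu}\,,\qquad
\OO_{NW}=\overline L\sigma^{\mu\nu}N\sigma_I\tilde HW^I_{\mu\nu}\,,\qquad
\OO_{LNH}=\overline L\tilde HN(H^\dagger H)\,,\nonumber\\
\OO_{HN}=\overline N\gamma^\mu N(H^\dagger iD_\mu H)\,,\qquad
\OO_{HNe}=\overline N\gamma^\mu e(\tilde H^\dagger iD_\mu H)\,.
\end{gather}
We also need $\OO_{QuNL}=(\overline Qu)(\overline NL)$ and $\OO_{fN}=(\overline f\gamma_\mu f)(\overline N\gamma^\mu N)$, with $f=Q,u,d$. In the $\overline{\rm MS}$ scheme we write
\begin{equation}
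16\pi^2\mu\frac{d\vec\alpha}{d\mu}=\gamma\,\vec\alpha\,,\qquad
\gamma=\gamma^{(1)}+\frac{\gamma^{(2)}}{16\pi^2}+\frac{\gamma^{(3)}}{(16\pi^2)^2}+\cdots\,.
\end{equation}

The gaugeless limit sets $g_1=g_2=0$ and keeps only the top Yukawa coupling $y$, besides $g_s$ and $\lambda$. The fields $N$, $L$, $e$, $B$ and $W$ are then free. At order $1/\Lambda^2$ they never run in loops, so each operator is an external source multiplying a SM operator of dimension at most three. The five sources,
\begin{equation}
\overline L\sigma^{\mu\nu}NB_{\mu\nu}\,,\quad \overline L\sigma^{\mu\nu}NW^I_{\mu\nu}\,,\quad
\overline N\gamma^\mu N\,,\quad\overline N\gamma^\mu e\,,\quad\overline LN\,,
\end{equation}
differ in field content. They are not touched by loops, so no evanescent operators arise. The first two multiply the Higgs field itself, whose anomalous dimension we call $\gamma_H$. Therefore, to all orders,\footnote{For $Y_N=0$, conservation of $N$ number forbids mixing between $\OO_{HN}$ and the other four operators even away from this limit. The three $Y_e$-suppressed entries in the $\alpha_{HN}$ row of Eq.~(4.8) in the arXiv version of Ref.~\cite{CT} should thus be absent, as they are in Ref.~\cite{AM}.}
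\begin{equation}
\gamma=\mathrm{diag}\left(\gamma_H,\ \gamma_H,\ \gamma_{HN},\ \gamma_{HNe},\ \gamma_{LNH}\right)
\label{eq:diag}
\end{equation}
in the basis $(\alpha_{NB},\alpha_{NW},\alpha_{HN},\alpha_{HNe},\alpha_{LNH})$. It remains to find the last three entries.

\section{Computation of the divergences}
\label{sec:div}

We work in Euclidean space with $d=4-2\ep$ and in the Feynman gauge. In this section a factor $1/(16\pi^2)$ is absorbed in $y^2$, $g_s^2$ and $\lambda$. We keep $N_c=3$ and $C_F=4/3$ symbolic where convenient. The loop measure is normalised so that the basic one-loop integrals of Appendix~\ref{app:int} are
\begin{equation}
G_1=\frac1{\ep(1-2\ep)}\,,\qquad G_2=\frac{1-6\zeta_3\ep^3+\cdots}{2\ep(1-3\ep)}\,.
\end{equation}
This choice does not affect the counterterms.

\subsection{The currents}

Let $\phi=\tilde H$, with Yukawa interaction $y\,\overline Q\phi\,t+\text{h.c.}$ Up to normalisation, $\OO_{HN}$ contains the $U(1)$ current $J$ of $\phi$, and $\OO_{HNe}$ contains the charged current $J_+\sim\varepsilon_{ij}\phi_i\partial_\mu\phi_j$. They belong to the same multiplet of the $O(4)$ symmetry of the scalar sector.

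Insert the bare current at zero momentum in a Green's function, and let $k$ be the momentum in its two scalar lines. We split the integral over $k$ at a scale $M$ far above all external momenta. For $|k|<M$ we have two bare scalar fields at finite momentum, which give $Z_H$ times a finite quantity. For $|k|>M$ the OPE applies. Its power-suppressed terms are again $Z_H$ times finite quantities, and its leading term is a combination of bare currents. Hence
\begin{equation}
(1-K)J-K_QJ_Q-K_tJ_t=Z_H\times\text{finite}\,,
\label{eq:ope}
\end{equation}
where $J_Q$ and $J_t$ are the currents of the third-family doublet and of the right-handed top. Other quark currents appear only at orders that we do not need.

The coefficient $K$ follows from the bare one-particle-irreducible (1PI) forward amplitude with two \emph{hard} scalar legs of momentum $k$ and two \emph{soft} ones of momentum $p$. We contract the hard legs with the generator of the current and attach their full propagators. We then expand to first order in $p$ before integrating~\cite{GLT}. Writing the result as $(k\cdot p/k^6)\sum_\ell F_\ell\,(k^2)^{-(\ell-1)\ep}$, the remaining integral over $|k|>M$ gives
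\begin{equation}
K=-\frac{\eta}{4\ep}\sum_{\ell\ge2}\frac{F_\ell}{\ell}\,M^{-2\ell\ep}\,,\qquad
\eta=\frac1{(1-\ep)(1-\ep/2)}\,,
\label{eq:K}
\end{equation}
up to a factor $1+\OO(\ep^3)$ that does not affect the poles. Here $F_\ell$ is an $(\ell-1)$-loop quantity, so two-loop amplitudes suffice.

Let $Z$ be the coefficient of the renormalised scalar current in the bare $J$. The combinations $J+J_Q$ and $J-J_t$ are conserved up to the QCD anomaly, which first affects $Z$ in Eq.~\eqref{eq:ope} at four loops. The corresponding coefficients in $J_Q$ and $J_t$ are therefore $1-Z$ and $Z-1$. With $K_f=K_t-K_Q$, Eq.~\eqref{eq:ope} becomes
\begin{equation}
(1-K)Z-K_f(Z-1)=Z_H\times\text{finite}\,.
\end{equation}
We set $Z_H=1+z_1+z_2+\cdots$ and $Z=Z_H+X_2+X_3+\cdots$, where subscripts count loops in terms of renormalised couplings. Solving order by order,
\begin{align}
X_2&=\text{poles of}\ \left[K_2+z_1K_{f,1}\right],\label{eq:X2}\\
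X_3&=\text{poles of}\ \left[K_3+z_1X_2+z_1K_{f,2}+K_{f,1}(z_2+X_2-z_1^2)\right].\label{eq:X3}
\end{align}
The only quark current with the charges of $J_+$ involves the right-handed bottom, which has no Yukawa coupling here. So $J_+$ does not mix, and $X^+\equiv\ln(Z_+/Z_H)$ is just the pole part of $K_2^++K_3^+$. In both cases the anomalous dimension is
\begin{equation}
2\gamma_H-4\,\mathrm{Res}\,X_2-6\,\mathrm{Res}\,X_3\,,
\label{eq:res}
\end{equation}
where Res denotes the coefficient of $1/\ep$. The SM counterterms that we need are~\cite{CZ}
\begin{gather}
y_0^2=y^2\left[1+\frac{(N_c+\frac32)y^2-6C_Fg_s^2}{\ep}\right],\qquad
\lambda_0=\lambda+\frac{12\lambda^2+2N_c\lambda y^2-N_cy^4}{\ep}\,,\label{eq:ct}\\
z_1=-\frac{N_cy^2}{\ep}\,,\qquad
z_2=-\frac{3\lambda^2}{\ep}-N_cy^4\left(\frac3{4\ep^2}-\frac9{8\ep}\right)+N_cC_Fg_s^2y^2\left(\frac3{\ep^2}-\frac5{2\ep}\right).\nonumber
\end{gather}
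We do not compute the $\lambda^3$ terms of $X_3$. For $y=0$ both currents are conserved, so these terms cancel against those in $2\gamma_H$.

\subsection{The neutral current}

Let $S(l)=\s l/l^2$ and normalise $\tr1=1$. Each cyclic ordering of four scalar legs on a quark loop contributes $2N_cy^4\int\tr[SSSS]$. A scalar exchanged across this box adds a factor $-y^2$, and a gluon adds $C_Fg_s^2$. Traces with $\gamma_5$ drop out, since the amplitude depends on only two vectors. We set $k^2=1$ and quote coefficients of $k\cdot p$.

\paragraph{One loop.} The two hard legs are adjacent on the box. We call the quark line between them the hard segment, the line between the soft legs the soft segment, and the other two the side segments. The hard segment is a $Q$, with $SU(2)$ weight 2, or a $t$, with weight 1. At order $p$, the chain formed by the other three segments is
\begin{equation}
S(l)S(l+p)S(l)\to-\s p/l^4\,,
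\label{eq:chain}
\end{equation}
and the box equals $(1-\ep)G_1$. The scalar bubbles give $-\lambda^2G_1[12(k+p)^{-2\ep}+24(k-p)^{-2\ep}]$. Thus
\begin{equation}
F_2=6N_cy^4(1-\ep)G_1-24\lambda^2\ep\,G_1\,.
\end{equation}

At two loops we use the recursive integrals
\begin{align}
I_a&=\int\frac{\tr[S(l+k)\s p]}{(l^2)^{2+\ep}}=-\frac{1-\ep}{1+\ep}\,G_2\,,\qquad
I_b=\int\frac{\tr[S(l+k)\s l]\,l\cdot p}{(l^2)^{3+\ep}}=\frac{1+4\ep}{2(2+\ep)}\,I_a\,,\nonumber\\
I_c&=\int\frac{\tr[S(l+k)\s p]}{l^4\,(l+k)^{2\ep}}=-2(1-2\ep)G_2\,.
\end{align}
For the other graphs we put $p=k$ after expanding, and define
\begin{equation}
\langle f\rangle=\int_x\int_z\frac{f}{a^2b^2x^2z^2r^2}\,,\qquad a=x+k\,,\quad b=z+k\,,\quad r=x-z\,.
\end{equation}
We abbreviate $\tr[\s a\s b\s k\s x]$ as $[abkx]$, and similarly for other traces. All these integrals are reduced in Appendix~\ref{app:int}.

\paragraph{Order $g_s^2y^4$.} There are three classes of graphs. A gluon self-energy on the hard segment gives
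\begin{equation}
T_{\rm I}=(1-\ep)G_1I_c=-\frac1{\ep^2}-\frac2\ep-6\,.
\end{equation}

Next, let both ends of the gluon lie on the chain~\eqref{eq:chain}. Define $\mathsf P=\s p/l^4$ and $\mathsf L=(l\cdot p)\s l/l^6$. In units of $G_1(l^2)^{-\ep}$, the corrections are
\begin{align}
\text{three self-energies:}&\quad(1-\ep)(3\mathsf P+2\ep\mathsf L)\,,\nonumber\\
\text{two soft vertices:}&\quad-2(d+2\ep^2)\mathsf P-8\ep(1-\ep)\mathsf L\,,\label{eq:chaing}\\
\text{gluon spanning both vertices:}&\quad2(1-\ep)(1-2\ep)(\mathsf P-2\mathsf L)\,.\nonumber
\end{align}
They add up to $-(3+5\ep)\mathsf P-2(1-\ep)(2-\ep)\mathsf L$. Closing the loop,
\begin{equation}
T_{\rm II}=-G_1\left[(3+5\ep)I_a+2(1-\ep)(2-\ep)I_b\right]=\frac2{\ep^2}+\frac{19}{2\ep}+\frac{117}4\,.
\end{equation}

Finally, the gluon can join the chain to the hard segment. Summed over its three positions, the chain becomes $-\s p(\gamma_\mu\s x+\s z\gamma_\mu)/(x^2z^4)$ plus its mirror image. Contracting the Dirac matrices,
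\begin{align}
T_{\rm III}&=-2\left\langle\frac{4(b\cdot k)(a\cdot x)-2\ep[abkx]-2(1-\ep)[abkz]}{z^2}\right\rangle\nonumber\\
&=\frac8{\ep^2}+\frac{12}\ep+44-12\zeta_3\,.
\end{align}
The sum of the three classes is multiplied by $6N_cC_Fg_s^2y^4$.

\paragraph{Order $y^6$.} With an internal scalar, the quark loop has twelve orderings, which fall into the five topologies of Tab.~\ref{tab:hex}. We give the $SU(2)$ weights for a scalar with $n$ components, $n=2$ in the SM. A self-energy has weight 1 on a $Q$ line and weight $n$ on a $t$ line. The weight in the fourth row is negative because the soft momentum flows in the opposite direction. In the last row the hard, soft and internal pairs each sit at opposite corners of the hexagon, and
\begin{equation}
t_\times=-\left\langle\frac{[xkab]}{a^2}+\frac{[xbkb]}{b^2}+\frac{[xbzk]}{z^2}\right\rangle=6\zeta_3-4\,.
\end{equation}
The weighted sum is multiplied by $2N_cy^6$. In addition, the corrections to the two hard propagators multiply $F_2$ by $-2N_cy^2G_1$.

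\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
Internal scalar & Weight & Integral & Expansion\\
\midrule
on the hard segment & $2n$ & $\frac12G_1I_c$ & $-(1+3\ep+9\ep^2)/(2\ep^2)$\\
on a side segment & $2(n^2+1)$ & $\frac12G_1I_a$ & $-(1+3\ep+11\ep^2)/(4\ep^2)$\\
on the soft segment & $2n$ & $\frac12G_1(I_a+2\ep I_b)$ & $-(1+\frac72\ep+\frac{57}4\ep^2)/(4\ep^2)$\\
joining the sides & $-2n$ & $(1-2\ep)G_1(I_a-2I_b)$ & $-(1-\frac52\ep+\frac{13}4\ep^2)/(4\ep^2)$\\
non-planar & $2$ & $t_\times$ & $6\zeta_3-4$\\
\bottomrule
\end{tabular}
\caption{\it Contributions of order $N_cy^6$ to the neutral amplitude.}
\label{tab:hex}
\end{table}

\paragraph{Orders $\lambda y^4$ and $\lambda^2y^2$.} The box has the same $SU(2)$ structure as the quartic vertex, and it can replace either vertex of a scalar bubble. Only bubbles with one hard and one soft leg at each end depend on both $k$ and $p$. These two legs are either adjacent or opposite on the box, giving
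\begin{align}
b_{\rm adj}&=\left\langle\frac{[xkar]}{x^2}+\frac{2(z\cdot k)(a\cdot r)}{z^2}\right\rangle=-\frac2\ep-6\,,\\
b_{\rm opp}&=\left\langle-\frac{[xakr]}{r^2}+\frac{2(z\cdot k)(a\cdot x)}{z^2}\right\rangle=-\frac2\ep-8\,.
\end{align}
The legs are opposite in the channel $k+p$ and adjacent in the channel $k-p$. The contribution is therefore $N_c\lambda y^4(48b_{\rm adj}-24b_{\rm opp})$. A quark loop inserted in a bubble line or in a hard propagator gives $48\ep N_c\lambda^2y^2(2G_1G_2+G_1^2)$.

Altogether,
\begin{align}
\frac{F_3}{N_c}={}&6C_Fg_s^2y^4\left(\frac9{\ep^2}+\frac{39}{2\ep}+\frac{269}4-12\zeta_3\right)
-y^6\left(\frac9{\ep^2}+\frac{39}\ep+129-24\zeta_3\right)\nonumber\\
&-12N_cy^6\left(\frac1{\ep^2}+\frac3\ep+8\right)-\lambda y^4\left(\frac{48}\ep+96\right)+\lambda^2y^2\left(\frac{96}\ep+432\right).
\label{eq:F3}
\end{align}

\paragraph{Soft quarks.} The coefficient $K_f$ comes from the forward amplitude with two soft quarks at zero momentum. At tree level this is proportional to $S(k)$, with weights $+1$ for $Q$ and $-2$ for $t$. Thus
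\begin{equation}
K_f=-\frac{3\eta\,y_0^2}{2\ep}\left(M^{-2\ep}+\frac m2M^{-4\ep}\right),
\end{equation}
where the relative one-loop correction is
\begin{equation}
m=C_Fg_s^2(1-\ep)\left[-G_1+2dG_1-\frac{1-\ep}\ep\right]+\frac23y^2\left[-G_1+\frac{1-\ep}\ep\right]-2N_cy^2G_1\,.
\end{equation}
The gluonic terms are the self-energy, the two vertex corrections and the box. They are followed by the scalar self-energy and box, and by the correction to the hard propagators.

\paragraph{Counterterms.} We insert Eq.~\eqref{eq:ct} and set $M=\mu$. This gives $K_{f,1}=-3\eta y^2/(2\ep)$, $K_2=-\eta F_2/(8\ep)$ and
\begin{align}
K_{f,2}={}&-\frac{3\eta y^2}{2\ep^2}\Big[C_Fg_s^2\left(-3+\tfrac52\ep+\tfrac92\ep^2\right)+y^2\left(\tfrac32-\ep-\tfrac43\ep^2\right)-N_cy^2(2\ep+4\ep^2)\Big],\\
K_3={}&-\frac{\eta N_c}{4\ep^3}\Big[6C_Fg_s^2y^4\left(-3+\tfrac12\ep+(\tfrac{125}{12}-4\zeta_3)\ep^2\right)+y^6\left(6-4\ep-(25-8\zeta_3)\ep^2\right)\nonumber\\
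&\qquad+N_cy^6(2-6\ep-20\ep^2)+\lambda y^4(8\ep+16\ep^2)+\lambda^2y^2(-16\ep+48\ep^2)\Big].
\end{align}
Eqs.~\eqref{eq:X2} and \eqref{eq:X3} then yield
\begin{align}
X_2={}&\frac{3\lambda^2}\ep+N_cy^4\left(\frac3{4\ep^2}+\frac3{8\ep}\right),\label{eq:X2res}\\
\frac{X_3}{N_c}={}&-C_Fg_s^2y^4\left(\frac9{2\ep^3}+\frac{53-48\zeta_3}{8\ep}\right)
+y^6\left(\frac3{4\ep^3}-\frac{13}{8\ep^2}+\frac{23-32\zeta_3}{16\ep}\right)\nonumber\\
&+N_cy^6\left(\frac1{4\ep^3}-\frac3{8\ep^2}-\frac3{2\ep}\right)-\lambda y^4\left(\frac2{\ep^2}+\frac7\ep\right)+\lambda^2y^2\left(\frac1{\ep^2}-\frac6\ep\right).\label{eq:X3res}
\end{align}

\subsection{The charged current}

Now both soft legs are absorbed by the quark loop and both hard legs are emitted, so they alternate around the box. Reversing the quark flow exchanges the two soft legs. The box is therefore even in $p$ and does not contribute, with or without a gluon.

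The terms of order $\lambda^2$ and $\lambda^2y^2$ equal those of the neutral current, by $O(4)$ symmetry. At order $\lambda y^4$ only the adjacent configuration occurs, and it gives $24N_c\lambda y^4\,b_{\rm adj}$.

At order $y^6$, eight of the twelve orderings are self-energy insertions in the box $\tr[S(l)S(l+p)S(l+p-k)S(l-k)]$. An insertion on a $t$ line gives
\begin{equation}
\tfrac12G_1\left[V(2+\ep,1)-V(2,1+\ep)\right]=-\frac{\ep^2G_1G_2}{1+\ep}\to-\frac12\,,
\end{equation}
with $V$ the vector integral of Appendix~\ref{app:int}. An insertion on a $Q$ line gives the opposite. There are two $t$ lines of weight 2 and two $Q$ lines of weight 1, so the sum is $-1$.

In the other four orderings, the internal scalar separates the two soft legs and also the two hard legs. The integrand is
\begin{equation}
-\tr\left[S(x)S(x+p)S(z+p)S(z)S(z-k)S(x-k)\right]/r^2\,,
\end{equation}
and its term linear in $p$ integrates to $-2\langle[xkab]/x^2\rangle=4$. Each ordering has weight $-\frac12$, from the antisymmetric $SU(2)$ contraction and the symmetry factor, so the sum is $-8$.

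The $y^6$ part of $F_3^+$ is thus $2N_cy^6(-1-8)$. Using Eqs.~\eqref{eq:K} and \eqref{eq:ct} we get
\begin{equation}
X_2^+=\frac{3\lambda^2}\ep\,,\qquad
\frac{X_3^+}{N_c}=\frac{3y^6}{2\ep}-\lambda y^4\left(\frac2{\ep^2}+\frac3\ep\right)+\lambda^2y^2\left(\frac4{\ep^2}-\frac6\ep\right).
\label{eq:Xplus}
\end{equation}

\subsection{The mass operator}

The source $\overline LN$ acts as a non-propagating scalar doublet $\Phi$. Let $\mathcal L_K$, $\mathcal L_\lambda$ and $\mathcal L_y$ be the kinetic, quartic and Yukawa terms of the Higgs Lagrangian. The dimension-six terms linear in $\Phi$ can be written as
\begin{equation}
\Phi\cdot\frac{\partial}{\partial H}\left(\kappa_K\mathcal L_K+\kappa_\lambda\mathcal L_\lambda+\kappa_y\mathcal L_y\right).
\end{equation}
A shift of $H$ removes $\kappa_K$. The physical coefficients are then $\alpha_{LNH}\propto2\lambda(\kappa_\lambda-\kappa_K)$ and $\alpha^*_{QuNL}\propto y(\kappa_y-\kappa_K)$, with a common normalisation.

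Take $\kappa_\lambda=1$ and $\kappa_K=\kappa_y=0$. Each graph with an insertion is a SM graph in which an external leg ending on a quartic vertex has been relabelled as $\Phi$. Write $\beta_\lambda\equiv\mu\,d\lambda/d\mu=4\gamma_H\lambda+\sum_\Gamma V_\Gamma$ and $\gamma_H=\sum_\Gamma\gamma_\Gamma$, with sums over 1PI graphs. Let $\nu_\Gamma$ be the number of external legs of $\Gamma$ that end on quartic vertices.

By $U(2)$ invariance, each relabelled leg of a four-point graph contributes $V_\Gamma/4$ to the running of $\lambda\kappa_\lambda$. Each relabelled leg of a two-point graph contributes $-\gamma_\Gamma$ to the running of $\kappa_K$. Including the three Higgs legs, we find the exact relation
\begin{equation}
\gamma_{LNH}=3\gamma_H+\frac1{4\lambda}\sum_\Gamma\nu_\Gamma V_\Gamma+\sum_\Gamma\nu_\Gamma\gamma_\Gamma\,.
\label{eq:master}
\end{equation}

The totals $\sum V_\Gamma$ and $\sum\gamma_\Gamma$ are given in Ref.~\cite{CZ}, whose $\beta$ functions are half of ours. For most monomials, irreducibility leaves only one value of $\nu$. In $\gamma_H$, the terms $\lambda^2$, $\lambda^3$ and $\lambda^2y^2$ have $\nu=2$, the term $\lambda y^4$ has $\nu=1$, and the rest have $\nu=0$. The four-point terms are listed in Tab.~\ref{tab:V}. Only $\lambda^2y^4$ and $\lambda y^6$ have to be split.

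\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccl}
\toprule
Loops & $\nu$ & $\sum V_\Gamma$\\
\midrule
1 & 4 & $24\lambda^2$\\
2 & 4 & $-336\lambda^3-144\lambda^2y^2$\\
2 & 2 & $24\lambda y^4$\\
3 & 4 & $(7320+4032\zeta_3)\lambda^4+2016\lambda^3y^2+(2304\zeta_3-2448)g_s^2\lambda^2y^2+(339+72\zeta_3)\lambda^2y^4$\\
3 & 3 & $(1440\zeta_3-192)\lambda^2y^4$\\
3 & 2 & $1392\lambda^2y^4+(192+288\zeta_3)\lambda y^6+(1760-2304\zeta_3)g_s^2\lambda y^4$\\
3 & 1 & $-(360+720\zeta_3)\lambda y^6$\\
\bottomrule
\end{tabular}
\caption{\it Vertex contributions to $\beta_\lambda$ with $\nu>0$, for $N_c=3$.}
\label{tab:V}
\end{table}

We use four real scalars, with $\lambda_{abcd}=2\lambda(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$, and denote the radial direction by 0. Then $\beta_\lambda=\beta_{0000}/6$. In the notation of Ref.~\cite{St}, $y^{ab\cdots}=y^ay^b\cdots$, and traces run over Weyl fermions and their conjugates. In units of $N_cy^4$ and $N_cy^6$,
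\begin{equation}
\tr y^{0000}=1\,,\quad\tr y^{00cc}=3\,,\quad\tr y^{0000cc}=\tfrac32\,,\quad\tr y^{00c00c}=1\,,
\end{equation}
while $\tr y^{0c0c}=\tr y^{000c0c}=0$.

According to Eq.~(7.5) of Ref.~\cite{St}, the $\lambda^2y^4$ terms of $\beta_{abcd}$ with $\nu=2$ and $\nu=3$ are, respectively,
\begin{align}
&\lambda_{aefg}\lambda_{befh}\left[\tr y^{cgdh}+3\tr y^{cdgh}\right]+11\text{ perm.}\,,\nonumber\\
&2\lambda_{abef}\lambda_{cegh}\left[\tr y^{dfgh}+(3\zeta_3-2)\tr y^{dgfh}\right]+11\text{ perm.}
\label{eq:st}
\end{align}
They contribute $8\,(2\cdot9+10\cdot4)=464$ and $16\,[16+10(3\zeta_3-2)]=480\zeta_3-64$ to $\beta_\lambda$, in units of $N_c\lambda^2y^4$.

At order $\lambda y^6$ we compute the graphs with $\nu=1$. They are hexagons joined to a quartic vertex by three scalar lines. In a constant background $\varphi$ they add to the effective potential
\begin{equation}
\varphi^4\lambda_{0efg}\left[J_1\tr y^{000efg}+2J_2\tr y^{00e0fg}+\tfrac13J_3\tr y^{0e0f0g}\right].
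\end{equation}
The three contractions equal $6$, $5$ and $0$ times $N_c\lambda y^6$. To evaluate $J_1$ and $J_2$ we cut the quark line that carries the most background insertions. The first has one subdivergence, a two-loop Yukawa vertex with pole $1/(2\ep)$, and the second has none. Their pole parts are
\begin{equation}
J_1=\frac1{1-\ep}\left[\frac{\langle a\cdot b\rangle}{3\ep}-\frac1{2\ep^2}\right]\to-\frac1{3\ep^2}+\frac5{6\ep}\,,\qquad
J_2=\frac{\langle b\cdot k\rangle}{3\ep}\to\frac{\zeta_3}\ep\,.
\label{eq:J12}
\end{equation}
The running of the potential $\lambda\varphi^4/4$ is $-6$ times the residue. The contribution to $\beta_\lambda$ is therefore $-24(5+10\zeta_3)N_c\lambda y^6$. The remaining entries of Tab.~\ref{tab:V} follow by subtraction from the totals.

\section{Anomalous dimensions}
\label{sec:ad}

We now restore the factors of $16\pi^2$ and set $N_c=3$, $C_F=4/3$, with six quark flavours. The dipole entries in Eq.~\eqref{eq:diag} are given by the Higgs anomalous dimension~\cite{CZ}:
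\begin{align}
\gamma_H^{(1)}={}&3y^2\,,\qquad\gamma_H^{(2)}=6\lambda^2-\tfrac{27}4y^4+20g_s^2y^2\,,\nonumber\\
\gamma_H^{(3)}={}&-36\lambda^3-\tfrac{135}2\lambda^2y^2+45\lambda y^4+\left(\tfrac{789}{16}+9\zeta_3\right)y^6\nonumber\\
&+\left(\tfrac{15}2-72\zeta_3\right)g_s^2y^4+\left(\tfrac{622}3-24\zeta_3\right)g_s^4y^2\,.
\label{eq:gH}
\end{align}
Inserting Eqs.~\eqref{eq:X2res}, \eqref{eq:X3res} and \eqref{eq:Xplus} in Eq.~\eqref{eq:res}, we obtain for the currents
\begin{align}
\gamma_{HN}^{(1)}={}&6y^2\,,\qquad\gamma_{HN}^{(2)}=-18y^4+40g_s^2y^2\,,\nonumber\\
\gamma_{HN}^{(3)}={}&-27\lambda^2y^2+216\lambda y^4+\left(\tfrac{615}4+54\zeta_3\right)y^6\nonumber\\
&+(174-288\zeta_3)g_s^2y^4+\left(\tfrac{1244}3-48\zeta_3\right)g_s^4y^2\,,\label{eq:gHN}\\[0.2cm]
\gamma_{HNe}^{(1)}={}&6y^2\,,\qquad\gamma_{HNe}^{(2)}=-\tfrac{27}2y^4+40g_s^2y^2\,,\nonumber\\
\gamma_{HNe}^{(3)}={}&-27\lambda^2y^2+144\lambda y^4+\left(\tfrac{573}8+18\zeta_3\right)y^6\nonumber\\
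&+(15-144\zeta_3)g_s^2y^4+\left(\tfrac{1244}3-48\zeta_3\right)g_s^4y^2\,.\label{eq:gHNe}
\end{align}
Finally, Eq.~\eqref{eq:master} and Tab.~\ref{tab:V} give
\begin{align}
\gamma_{LNH}^{(1)}={}&24\lambda+9y^2\,,\qquad
\gamma_{LNH}^{(2)}=-306\lambda^2-144\lambda y^2-\tfrac{33}4y^4+60g_s^2y^2\,,\nonumber\\
\gamma_{LNH}^{(3)}={}&(7140+4032\zeta_3)\lambda^3+\tfrac{3357}2\lambda^2y^2+(1071+1152\zeta_3)\lambda y^4+\left(\tfrac{2463}{16}-9\zeta_3\right)y^6\nonumber\\
&+(2304\zeta_3-2448)g_s^2\lambda y^2+\left(\tfrac{1805}2-1368\zeta_3\right)g_s^2y^4+(622-72\zeta_3)g_s^4y^2\,.\label{eq:gLNH}
\end{align}
Eqs.~\eqref{eq:diag} and \eqref{eq:gH}--\eqref{eq:gLNH} are the complete three-loop matrix in the gaugeless limit. The one-loop terms agree with Ref.~\cite{CT}.

The mixing of four-fermion operators into these five requires no further loops. None mixes into the dipoles or into $\OO_{HNe}$ in this limit, and only $\OO_{QuNL}$ with third-family quarks mixes into $\OO_{LNH}$. The operator $\overline LN\,\partial^2\tilde H$ runs with $\gamma_H$. By the equation of motion it corresponds to $(\alpha_{LNH},\alpha^*_{QuNL})\propto(2\lambda,y)$. Hence, to all orders,
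\begin{equation}
16\pi^2\mu\frac{d\alpha_{LNH}}{d\mu}=\gamma_{LNH}\,\alpha_{LNH}+\frac{2\xi}y\,\alpha^*_{QuNL}\,,\qquad
\xi=16\pi^2\mu\frac{d\lambda}{d\mu}+(\gamma_H-\gamma_{LNH})\lambda\,.
\end{equation}
With the $\beta$ function of Ref.~\cite{CZ},
\begin{align}
\xi^{(1)}={}&6y^2(\lambda-y^2)\,,\qquad\xi^{(2)}=30y^6-\tfrac32\lambda y^4+g_s^2(40\lambda y^2-32y^4)\,,\nonumber\\
\xi^{(3)}={}&(693+360\zeta_3)\lambda^2y^4-\left(\tfrac{603}8+378\zeta_3\right)\lambda y^6-\left(\tfrac{1599}4+72\zeta_3\right)y^8\nonumber\\
&+g_s^2\left[(895-1296\zeta_3)\lambda y^4+(480\zeta_3-76)y^6\right]\nonumber\\
&+g_s^4\left[\left(\tfrac{1244}3-48\zeta_3\right)\lambda y^2+\left(64\zeta_3-\tfrac{532}3\right)y^4\right].
\end{align}

Likewise, conserved anomaly-free currents are not renormalised. This fixes
\begin{equation}
16\pi^2\mu\frac{d\alpha_{HN}}{d\mu}=\gamma_{HN}\left(\alpha_{HN}+\alpha_{QN}^{33}-\alpha_{uN}^{33}\right)+c\,\mathrm{Tr}\left(\alpha_{uN}+\alpha_{dN}-2\alpha_{QN}\right),
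\label{eq:row}
\end{equation}
where the indices and the trace refer to quark flavour. The coefficient $c$ is due to the QCD anomaly and starts at three loops, at order $g_s^4y^2$. We have not computed it, and it does not enter the $5\times5$ matrix. The one-loop limits of both mixing terms agree with Ref.~\cite{AM}.

\section{Some phenomenological implications}
\label{sec:pheno}

Tab.~\ref{tab:num} shows the size of the corrections for $y^2=0.88$, $g_s^2=1.36$ and $\lambda=0.125$, which are representative of $\mu\simeq m_t$. The series converges well. The three-loop terms are at least ten times smaller than the two-loop ones.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\toprule
 & $\gamma_H$ & $\gamma_{HN}$ & $\gamma_{HNe}$ & $\gamma_{LNH}$ & $\xi$\\
\midrule
One loop & $2.64$ & $5.28$ & $5.28$ & $10.92$ & $-3.99$\\
Two loops / one loop & $4.5\%$ & $4.1\%$ & $4.5\%$ & $2.6\%$ & $1.2\%$\\
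Three loops / one loop & $0.38\%$ & $0.43\%$ & $0.37\%$ & $0.19\%$ & $0.02\%$\\
\bottomrule
\end{tabular}
\caption{\it Anomalous dimensions in the gaugeless limit, and their relative corrections.}
\label{tab:num}
\end{table}

The entries $\gamma_H$ and $\gamma_{LNH}$ govern the evolution of a magnetic moment and of the mass operator that it induces~\cite{Bell,CT}. The coefficient $\xi$ controls the contribution of the top operator to the same mass operator. The top and QCD corrections to the RGEs behind these naturalness arguments are thus a few per cent. By power counting, we expect the omitted two-loop electroweak terms to be comparable to the three-loop terms in Tab.~\ref{tab:num}. A prediction of this accuracy would also require matching corrections.

Since all leptons are free in the gaugeless limit, the results carry over to the SMEFT. The operators $\OO_{eB}$ and $\OO_{eW}$ have diagonal entry $\gamma_H$, $\OO_{He}$ and $\OO_{H\ell}^{(1)}$ have $\gamma_{HN}$, and $\OO_{eH}$ has $\gamma_{LNH}$. This extends the corresponding entries of Ref.~\cite{Born} by one loop in this limit. We have not compared our two-loop terms with the ancillary files of that work.

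\section{Conclusions}
\label{sec:concl}

We have extended the anomalous dimension matrix of the NSMEFT Higgs operators from one to three loops in $y$, $g_s$ and $\lambda$. We find that:
\begin{enumerate}
\item In the gaugeless limit the matrix is diagonal to all orders, and both dipoles run like the Higgs field.
\item The entries of $\OO_{HN}$ and $\OO_{HNe}$, equal at one loop in this limit, differ from two loops on. Their $g_s$ dependence first differs at three loops.
\item The running of $\OO_{LNH}$ and its mixing with $\OO_{QuNL}$ follow exactly from SM graphs, weighted by the number of legs on quartic vertices.
\end{enumerate}
The dependence on $g_1$, $g_2$ and the light Yukawas beyond one loop remains open. It includes the corrections to the mixing of the dipoles into the mass operator. The coefficient $c$ in Eq.~\eqref{eq:row} is also left for future work.

\appendix
\section{Cross-checks}
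\label{app:checks}

All calculations were done by hand. We have checked them as follows.

\subsection{Independence of the splitting scale}

The poles of $X_3$ cannot depend on $M$. Write the $M$-dependent terms in Eq.~\eqref{eq:X3} as $(\eta/\ep^3)\sum_\ell c_\ell(M/\mu)^{-2\ell\ep}$. We then need $\sum\ell c_\ell=\OO(\ep^2)$ and $\sum\ell^2c_\ell=\OO(\ep)$. Through order $\ep$, the triples $(c_1,c_2,c_3)$ are
\begin{align}
-\tfrac32N_cC_Fg_s^2y^4:&\quad\left(9-\tfrac52\ep,\ -9-\tfrac{17}2\ep,\ 3+\tfrac{13}2\ep\right),\nonumber\\
N_cy^6:&\quad\left(\tfrac94-\tfrac94\ep,\ -\tfrac94-\tfrac{15}4\ep,\ \tfrac34+\tfrac{13}4\ep\right),\\
N_c^2y^6:&\quad\left(3,\ -3-\tfrac92\ep,\ 1+3\ep\right).\nonumber
\end{align}
All satisfy both conditions. For $\lambda y^4$ and $\lambda^2y^2$ the only condition is $2c_2+3c_3=0$ at order $\ep$. It holds, with $(c_2,c_3)=(-6,4)\ep$ and $(12,-8)\ep$. This tests every pole in Eq.~\eqref{eq:F3}.

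\subsection{Supersymmetry}

To test the finite parts, we repeat the neutral calculation for $n$ components and $g_s=0$. We use the weights in Tab.~\ref{tab:hex} and $\gamma_H$ from Eq.~(4.2) of Ref.~\cite{St}. The one-loop box and the $\lambda$-dependent terms scale with $n+1$. We find $\gamma_{HN}^{(2)}=-2N_c(n+1)y^4$ and
\begin{align}
\gamma_{HN}^{(3)}={}&N_cy^6\left[-\tfrac32(n^2+1)+\tfrac{31}8n+18\zeta_3-12\right]\nonumber\\
&+N_c(n+1)\left(7N_cy^6+24\lambda y^4-3\lambda^2y^2\right).
\label{eq:gn}
\end{align}
For $n=1$, $N_c=\frac12$ and $\lambda=y^2/4$ the graphs are those of the Wess--Zumino model, for which~\cite{AG}
\begin{equation}
\gamma_H^{(1)}=\tfrac12y^2\,,\qquad\gamma_H^{(2)}=-\tfrac12y^4\,,\qquad\gamma_H^{(3)}=\left(\tfrac58+\tfrac32\zeta_3\right)y^6\,.
\end{equation}
Up to the conserved $R$ current, a source for the scalar current is equivalent to a background vector superfield. The latter enters the wave-function counterterm only by rescaling $|y|^2$; see Ref.~\cite{JO} for this argument. Supersymmetry therefore requires $\gamma_{HN}^{(\ell)}=2\ell\,\gamma_H^{(\ell)}$. Our expressions give $-2y^4$ and $(\frac{15}4+9\zeta_3)y^6$, as required. Every non-gluonic amplitude computed for the neutral current enters this test.

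\subsection{The gluonic chain}

At $p=0$ the corrected chain is $(5-3\ep+2\ep^2)G_1\,\s l/(l^2)^{2+\ep}$. Shifting the momentum of the two side segments, instead of the soft one, gives
\begin{equation}
(8+2\ep+2\ep^2)\mathsf P-(16+4\ep+4\ep^3)\mathsf L
\end{equation}
in the units of Eq.~\eqref{eq:chaing}. Adding Eq.~\eqref{eq:chaing} must reproduce the derivative of the $p=0$ chain, $(5-3\ep+2\ep^2)[\mathsf P-2(2+\ep)\mathsf L]$. It does, for all $\ep$.

The finite part of $T_{\rm III}$ and the $y^6$ term of $X_3^+$ have no independent check of this kind. They are built from the same basic integrals as Eq.~\eqref{eq:gn}.

\subsection{The mass operator}

The $\nu=4$ terms in Eq.~(7.5) of Ref.~\cite{St} evaluate to $N_c(329+24\zeta_3)-72N_c^2=339+72\zeta_3$. This agrees with the entry of Tab.~\ref{tab:V} obtained by subtraction.

Eq.~(7.6) of the same reference gives the coefficients of $\lambda_{aefg}\tr y^{bcdefg}$ and $\lambda_{aefg}\tr y^{bcedfg}$ as $c_{(13)}-8$ and $-1-12\zeta_3-c_{(13)}/2$, with $c_{(13)}$ left undetermined. Our Eq.~\eqref{eq:J12} implies $-10$ and $-12\zeta_3$. Both correspond to $c_{(13)}=-2$.

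\section{Integrals}
\label{app:int}

With $k^2=1$, and up to the normalisation of the measure,
\begin{equation}
G(\rho,\sigma)=\int\frac1{l^{2\rho}(l-k)^{2\sigma}}=\frac{\Gamma(\frac d2-\rho)\Gamma(\frac d2-\sigma)\Gamma(\rho+\sigma-\frac d2)}{\Gamma(\rho)\Gamma(\sigma)\Gamma(d-\rho-\sigma)}\,.
\end{equation}
We have used $G_1=G(1,1)$ and $G_2=G(1,1+\ep)$. A numerator $l^\mu$ gives $k^\mu V(\rho,\sigma)$, where $V=G\,(\frac d2-\rho)/(d-\rho-\sigma)$.

Let $I(n_A,n_B,n_X,n_Z,n_R)$ be the two-loop integral with these powers of the denominators $A=a^2$, $B=b^2$, $X=x^2$, $Z=z^2$ and $R=r^2$. It is symmetric under $(A,X)\leftrightarrow(B,Z)$ and under $(A,B)\leftrightarrow(X,Z)$. With $P=G_1G_2$, successive one-loop integrations give
\begin{align}
I(1,1,1,1,0)&=G_1^2\,,& I(2,1,1,1,0)&=-(1-2\ep)G_1^2\,,\nonumber\\
I(0,1,1,1,1)&=P\,,& I(0,2,1,0,1)&=I(0,1,2,0,1)=-(1-2\ep)P\,,\nonumber\\
I(0,2,1,1,1)&=-2(1-3\ep)P\,,& I(0,1,1,2,1)&=-\frac{1-3\ep}{1+\ep}P\,,\\
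I(-1,1,2,1,1)&=\frac{2(1-\ep)^2}{1+\ep}P\,,& I(0,1,2,1,1)&=\frac{(1-2\ep)(1-3\ep)}{1+\ep}P\,.\nonumber
\end{align}
The triangle rule~\cite{ChT} gives, through order $\ep^0$, $I(1,1,1,1,1)=6\zeta_3$ and
\begin{equation}
I(2,1,1,1,1)=\frac{2G(2,1)^2-G(2,1)G(2+\ep,2)}{1-2\ep}=\frac1{2\ep^2}-\frac1{2\ep}+\frac12\,.
\end{equation}

The numerators reduce to these integrals, or to scaleless ones, through
\begin{gather}
2a\cdot x=A+X-1\,,\qquad2a\cdot b=A+B-R\,,\qquad2a\cdot r=A+R-B\,,\nonumber\\
2b\cdot k=B-Z+1\,,\qquad2z\cdot k=B-Z-1\,,
\end{gather}
and
\begin{align}
2[xkab]&=A^2-AR-AX-BX+RX+AZ-A\,,\nonumber\\
2[xbkb]&=BZ-Z^2+2Z-AZ+A-BR+RZ-R+BX-1\,,\nonumber\\
2[xbzk]&=AB-BX-B-Z-A+R+1\,,\\
2[xkar]&=AR-RX+BX-AZ\,,\nonumber\\
2[abkx]&=AB-AZ-B+R\,.\nonumber
\end{align}
The remaining trace is $[xakr]=x\cdot r+X\,k\cdot r$, and its two terms contribute $3\zeta_3$ and $-1$ to $\langle[xakr]/r^2\rangle$. To the order needed, the other integrals quoted in the text are
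\begin{gather}
\langle a\cdot b\rangle=\frac1{2\ep}+\frac72\,,\qquad\langle b\cdot k\rangle=3\zeta_3\,,\qquad
\left\langle\frac{[xkab]}{x^2}\right\rangle=\left\langle\frac{[abkz]}{z^2}\right\rangle=-2\,,\nonumber\\
\left\langle\frac{[abkx]}{z^2}\right\rangle=-\frac1{\ep^2}-\frac2\ep\,,\qquad
\left\langle\frac{4(b\cdot k)(a\cdot x)}{z^2}\right\rangle=-\frac4{\ep^2}-\frac8\ep-30+6\zeta_3\,.
\end{gather}

\end{document}
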